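\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\GA}{\mathcal{G}_{\mathcal{A}}}

\title[Non-leaving-face property from the Laurent phenomenon]
{The Laurent phenomenon implies the non-leaving-face property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The non-leaving-face property of exchange graphs of cluster algebras is
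deduced from the Laurent phenomenon alone.
\end{abstract}

\maketitle

\section{Introduction}

A shortest sequence of flips between two triangulations of a polygon never
removes a diagonal that they share. Sleator, Tarjan and Thurston \cite{STT}
proved this by projecting the associahedron onto a facet. Ceballos and Pilaud
\cite{CP} named it the non-leaving-face property and obtained it in types $B$,
$C$ and $D$. The projection method was carried to all $W$-associahedra by
Williams \cite{W}, and to unpunctured marked surfaces by Br\"ustle and Zhang
\cite{BZ}.

Fu, Geng and Liu \cite{FGL} proved the property for the exchange graph of
every cluster algebra. Their projection is Bongartz completion. Its existence
and uniqueness is a theorem of Cao, Gyoda and Yurikusa \cite{CGY}, which in
turn rests on the enough $g$-pairs property of Cao and Li \cite{CL}. The proof
also needs the sign-coherence of $c$-vectors, obtained from scattering diagrams
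in \cite{GHKK}, and a formula from the tropical duality of \cite{NZ}. The
variant indicated in \cite{FGL}, through the $\mathcal{G}$-systems of
\cite{C}, depends on sign-coherence as well.

This note gives an elementary proof of their theorem (Theorem~\ref{t:main}). It
uses none of these results, nor the positivity of Laurent coefficients. The
only theorem on cluster algebras that it needs is the Laurent phenomenon. Given
a cluster variable $x$, we multiply one term of its exchange relation by a
parameter $q$, mutate, and set $q=0$. Some mutations, among them the first one
that removes $x$, collapse to monomial changes of coordinates. The others turn
out to be mutations inside the face of $x$, and they form a shorter path.

Several ingredients have precedents. Shortening a path by projecting it is the
idea of \cite{STT}. Setting a coefficient to zero is an instance of Qin's
freezing operator, and Lemma~\ref{l:step} is close to
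\cite[Theorem 5.11]{Q}, to the enough $g$-pairs property, and to Muller's
restriction of chambers \cite{M}. Those results were proved with scattering
diagrams, and the introduction of \cite{Q} asks for another approach.
Lemma~\ref{l:degenerate}(3) is a one-row analogue of the duality of \cite{NZ}.
Comparing clusters by divisibility of exchange polynomials is a known device;
see \cite{GSV} and, for Laurent phenomenon algebras,
\cite[Lemmas 2.2 and 2.3]{D}.

\section{Background on cluster algebras}

Let $\mathcal{F}$ be a purely transcendental extension of $\mathbb{Q}$ of
degree $n\geq 1$. Let $\TT_n$ be the $n$-regular tree, with the edges at each
vertex labeled $1,\dots,n$, and let $\mu_k(t)$ be the neighbor of $t$ along the
edge labeled $k$. We write $[b]_+=\max(b,0)$ and
$\zz^{\mm}=\prod_i z_i^{m_i}$, and $\ee_1,\dots,\ee_n$ are the unit row
vectors. A \emph{monomial} always means a Laurent monomial with
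coefficient~$1$.

A \emph{seed pattern} attaches to each $t\in\TT_n$ a free generating tuple
$\xx_t=(x_{1;t},\dots,x_{n;t})$ of $\mathcal{F}$, its \emph{cluster}, and a
skew-symmetrizable $n\times n$ integer matrix $B_t$. If unprimed symbols refer
to $t$ and primed ones to $\mu_k(t)$, we require $x'_i=x_i$ for $i\neq k$, and
\begin{gather}
x_kx'_k=\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+},\label{eq:x}\\
b'_{ij}=\begin{cases}-b_{ij}&\text{if } k\in\{i,j\},\\
b_{ij}+[b_{ik}]_+b_{kj}+b_{ik}[-b_{kj}]_+&\text{otherwise.}\end{cases}
\label{eq:b}
\end{gather}
The \emph{cluster variables} $x_{i;t}$ generate the \emph{cluster algebra}
$\mathcal{A}$. Rule \eqref{eq:b} preserves skew-symmetrizers, so we can fix
positive integers $d_1,\dots,d_n$ such that every $B_t$ satisfies
\begin{equation}\label{eq:d}
b_{ki}d_i=-b_{ik}d_k .
\end{equation}

We shall add one frozen variable $q$. Choose a vertex $s$ and a row vector
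$\rr_s\in\ZZ^n$. Append $\rr_s$ to $B_s$ as row $n+1$ and mutate by
\eqref{eq:b}. This gives a row $\rr_t=(r_{1;t},\dots,r_{n;t})$ at each vertex.
Define free generating tuples $\XX_t$ of $\mathcal{F}(q)$ over
$\mathbb{Q}(q)$ by starting from $\XX_s=\xx_s$ and replacing \eqref{eq:x} with
\begin{equation}\label{eq:X}
X_kX'_k=q^{[r_k]_+}\prod_i X_i^{[b_{ik}]_+}
+q^{[-r_k]_+}\prod_i X_i^{[-b_{ik}]_+}.
\end{equation}

\begin{theorem}[Laurent phenomenon, {\cite[Theorem 3.1]{FZ}}]\label{t:laurent}
For all $t,v\in\TT_n$ and all $i$, there is a Laurent polynomial
$\Phi_{i;t}^{v}\in\ZZ[z_1^{\pm1},\dots,z_n^{\pm1},q^{\pm1}]$ such that
$X_{i;t}=\Phi_{i;t}^{v}(\XX_v,q)$.
\end{theorem}

At $q=1$ relation \eqref{eq:X} becomes \eqref{eq:x}, so
$x_{i;t}=\Phi_{i;t}^{v}(\xx_v,1)\in\ZZ[\xx_v^{\pm1}]$. Since $\Phi_{i;t}^{v}$
is obtained by iterating \eqref{eq:X}, it is \emph{subtraction-free}, that is,
a quotient of two non-zero polynomials with non-negative coefficients. We need
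two standard facts about Laurent polynomials.

\begin{lemma}\label{l:divide}
Let $z_1,\dots,z_n$ be algebraically independent and put
$R=\ZZ[z_i^{\pm1}:i\neq k]$. Let $P\in R$ be a sum of two monomials, possibly
equal, and put $L=R[(P/z_k)^{\pm1}]$. If $Qz_k^{-m}\in L$ with $Q\in R$ and
$m>0$, then $P$ divides $Q$ in $R$. In particular, a monomial in
$z_1,\dots,z_n$ that lies in $L$ has non-negative exponent in $z_k$.
\end{lemma}

\begin{proof}
We have $Qz_k^{-m}=(Q/P^m)(P/z_k)^m$, and $P/z_k$ is transcendental over the
fraction field of $R$. Hence $Q/P^m\in R$. Finally, $P$ divides no monomial,
because $P(1,\dots,1)=2$.
\end{proof}

\begin{lemma}\label{l:bounded}
If $\zz^{\mm}$ occurs with non-zero coefficient in a subtraction-free Laurent
polynomial $\Phi(z_1,\dots,z_N)$, then $\zz^{\mm}/\Phi$ is bounded on
$\RR_{>0}^N$.
\end{lemma}

\begin{proof}
Write $A=\Phi C$, where $A$ and $C$ are non-zero polynomials with non-negative
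coefficients. The Newton polytope of $A$ is the Minkowski sum of those of
$\Phi$ and $C$, so it contains every exponent of $\zz^{\mm}C$. On $\RR_{>0}^N$,
each monomial of $\zz^{\mm}C$ is therefore at most the largest monomial of $A$.
Thus $\zz^{\mm}C/A$ is bounded.
\end{proof}

\section{Non-leaving-face property of exchange graphs}

\subsection{Background on exchange graphs}
We use the definitions of \cite{FGL}. Write $[\xx_t]$ for the set
$\{x_{1;t},\dots,x_{n;t}\}$.

\begin{definition}
The vertices of the \emph{exchange graph} $\GA$ are the sets $[\xx_t]$, and two
vertices are adjacent when they have exactly $n-1$ common elements. A
\emph{face} is the full subgraph on the vertices that contain a given subset of
a cluster. A \emph{geodesic} is a shortest path between its endpoints. The
graph has the \emph{non-leaving-face property} if no geodesic leaves the
smallest face containing its endpoints.
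\end{definition}

The smallest face containing two vertices is the face of their intersection.
So we must show that a cluster variable lying in both ends of a geodesic lies
in all of its vertices.

\subsection{Main result}
Fix $s\in\TT_n$ and $x\in[\xx_s]$, and renumber the directions so that
$x=x_{n;s}$. Add the frozen variable $q$ with
\[
\rr_s=\ee_n .
\]
Let $S$ be the set of vertices reached from $s$ without using the label $n$. A
mutation with $r_k=0$ does not change $\rr$, and its relation \eqref{eq:X} does
not involve $q$. Hence
\begin{equation}\label{eq:S}
\rr_u=\ee_n,\qquad \XX_u=\xx_u,\qquad x_{n;u}=x\qquad\text{for all }u\in S.
\end{equation}
We first describe what happens at $q=0$.

\begin{lemma}\label{l:degenerate}
Let $t,v\in\TT_n$.
\begin{enumerate}
\item Each $X_{i;t}\in\mathcal{F}(q)$ has a finite non-zero value
$\bar x_{i;t}$ at $q=0$, and these values form a free generating tuple
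$\bar\xx_t$ of $\mathcal{F}$. Along an edge labeled $k$,
\begin{equation}\label{eq:bar}
\bar x_k\bar x'_k=
\begin{cases}
\prod_i \bar x_i^{[b_{ik}]_+}+\prod_i \bar x_i^{[-b_{ik}]_+}
&\text{if } r_k=0,\\[3pt]
\prod_i \bar x_i^{[-\varepsilon b_{ik}]_+}
&\text{if $r_k\neq0$ has sign $\varepsilon$.}
\end{cases}
\end{equation}
\item No negative power of $q$ occurs in $\Phi_{i;t}^{v}$, and
$\bar x_{i;t}=\Phi_{i;t}^{v}(\bar\xx_v,0)\in\ZZ[\bar\xx_v^{\pm1}]$.
\item $\prod_i \bar x_{i;t}^{\,d_ir_{i;t}}=x^{d_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on the distance from $s$. At $q=0$ the right side of
\eqref{eq:X} becomes the right side of \eqref{eq:bar}, which is a non-zero
polynomial in the $\bar x_i$ with $i\ne k$. So $\bar x'_k$ is finite and
non-zero, and the new $n$-tuple again generates $\mathcal{F}$.

(2) Let $q^m\Psi(\zz)$ be the part of $\Phi_{i;t}^{v}$ of lowest degree in $q$.
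By (1), $\Psi(\bar\xx_v)\neq0$, so $X_{i;t}$ has order $m$ at $q=0$. By (1)
again, $m=0$.

(3) The identity holds at $s$, and a mutation with $r_k=0$ does not change the
product. If $r_k\neq 0$ has sign $\varepsilon$, then \eqref{eq:b} gives
$r'_k=-r_k$ and $r'_i=r_i+r_k[\varepsilon b_{ki}]_+$ for $i\neq k$. The product
is then multiplied by
\[
(\bar x_k\bar x'_k)^{-d_kr_k}\prod_{i\neq k}
\bar x_i^{\,d_ir_k[\varepsilon b_{ki}]_+},
\]
which equals $1$ by \eqref{eq:bar} and \eqref{eq:d}.
\end{proof}

Let $\Gamma_t\subset\mathcal{F}^\times$ be the group of monomials in
$\bar\xx_t$. By \eqref{eq:bar},
\begin{equation}\label{eq:collapse}
\Gamma_{\mu_k(t)}=\Gamma_t\qquad\text{if } r_{k;t}\neq0 .
\end{equation}
We shall project $t$ to a vertex $u\in S$ with $\Gamma_t=\Gamma_u$. For such a
pair, $\bar\xx_t$ and $\bar\xx_u=\xx_u$ are two bases of one free abelian
group. So there are mutually inverse integer matrices $H=(h_{ij})$ and
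$G=(g_{ji})$ with
\[
x_{j;u}=\prod_i\bar x_{i;t}^{\,h_{ij}},\qquad
\bar x_{i;t}=\prod_j x_{j;u}^{\,g_{ji}} .
\]
The next lemma matches each mutation not covered by \eqref{eq:collapse} with a
mutation inside $S$.

\begin{lemma}\label{l:step}
Suppose that $u\in S$, $\Gamma_t=\Gamma_u$ and $r_{k;t}=0$. Then row $k$ of $H$
equals $\ee_j$ for some $j\neq n$, and $\Gamma_{\mu_k(t)}=\Gamma_{\mu_j(u)}$.
\end{lemma}

\begin{proof}
Relation \eqref{eq:bar} has two terms in direction $k$ at $t$, and in every
direction $j\neq n$ at $u$. By Lemma~\ref{l:degenerate}(2), the entries of
$\xx_u$ are Laurent in $\bar\xx_{\mu_k(t)}$, and those of $\bar\xx_t$ are
Laurent in $\bar\xx_{\mu_j(u)}$. Lemma~\ref{l:divide} therefore shows that row
$k$ of $H$ is non-negative, and that so is row $G_j$ of $G$ for each $j\neq n$.
Moreover, $d_nh_{kn}=d_kr_{k;t}=0$ by Lemma~\ref{l:degenerate}(3). Row $k$ of
the identity $HG=I$ now reads
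\[
\ee_k=\sum_{j\neq n}h_{kj}G_j ,
\]
with all entries non-negative integers. Each $G_j$ with $h_{kj}>0$ is thus a
multiple of $\ee_k$. As $G$ is invertible, there is exactly one such $j$. For
this $j$ we get $G_j=\ee_k$, and row $k$ of $H$ is $\ee_j$.

It follows that $\{\bar x_{i;t}:i\neq k\}$ and $\{x_{i;u}:i\neq j\}$ generate
the same group $\Gamma$, and that $\bar x_{k;t}=\gamma x_{j;u}$ with
$\gamma\in\Gamma$. Let $P,Q\in R=\ZZ[\Gamma]$ be the right sides of
\eqref{eq:bar} in direction $k$ at $t$ and in direction $j$ at $u$. The two new
variables are
\[
\bar x_{k;\mu_k(t)}=\frac{P}{\bar x_{k;t}}=\frac{\gamma^{-1}P}{x_{j;u}},
\qquad
\bar x_{j;\mu_j(u)}=\frac{Q}{x_{j;u}}=\frac{\gamma Q}{\bar x_{k;t}} .
\]
By Lemma~\ref{l:degenerate}(2), each is a Laurent polynomial over $R$ in the
other. By Lemma~\ref{l:divide}, $P$ and $Q$ divide each other in $R$, so
$P/Q\in\pm\Gamma$. The sign is $+$, since $P$ and $Q$ have positive
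coefficients. Hence the two new variables differ by a factor in $\Gamma$, and
$\Gamma_{\mu_k(t)}=\Gamma_{\mu_j(u)}$.
\end{proof}

It remains to see that the projection fixes every cluster containing $x$.

\begin{lemma}\label{l:end}
If $u\in S$, $\Gamma_t=\Gamma_u$ and $x\in[\xx_t]$, then $[\xx_t]=[\xx_u]$.
\end{lemma}

\begin{proof}
Regard the cluster variables as functions of $\xx_s\in\RR_{>0}^n$. By
\eqref{eq:x}, each cluster maps this set bijectively onto $\RR_{>0}^n$. A
bounded Laurent polynomial in any cluster is therefore constant, as one sees by
varying one coordinate at a time. For all vertices $v,w$ and every index $l$,
\begin{equation}\label{eq:bound}
\bar x_{l;w}=\bar\xx_v^{\,\mm}\quad\Longrightarrow\quad
\xx_v^{\mm}/x_{l;w}\ \text{ is bounded.}
\end{equation}
Indeed, the hypothesis and Lemma~\ref{l:degenerate} give
$\Phi_{l;w}^{v}(\zz,0)=\zz^{\mm}$. So $\zz^{\mm}$ occurs in $\Phi_{l;w}^{v}$,
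and we may apply Lemma~\ref{l:bounded} and put $\zz=\xx_v$, $q=1$.

Let $x=x_{i;t}$. Since $\bar x_{i;t}$ is a monomial in $\bar\xx_u=\xx_u$,
\eqref{eq:bound} shows that the monomial $\bar x_{i;t}/x$ is bounded. Thus
$\bar x_{i;t}=x$, and Lemma~\ref{l:degenerate}(3) gives $r_{k;t}=0$ for all
$k\neq i$. By Lemma~\ref{l:step}, the rows $k\neq i$ of $H$ are among
$\ee_1,\dots,\ee_{n-1}$. They are distinct because $H$ is invertible.

Fix $k\neq i$ and let row $k$ of $H$ be $\ee_j$. Then
$\bar x_{j;u}=\bar x_{k;t}\,\bar x_{i;t}^{\,e}$ with $e=h_{ij}$. By
\eqref{eq:bound}, the function $x_{k;t}x^e/x_{j;u}$ is bounded. It is a Laurent
polynomial in $\xx_u$, so
\[
x_{k;t}\,x^e=c\,x_{j;u}\qquad\text{for a constant } c>0 .
\]
As $x_{k;t}\in\ZZ[\xx_u^{\pm1}]$ and $x_{j;u}\in\ZZ[\xx_t^{\pm1}]$, both $c$
and $c^{-1}$ are integers, and $c=1$. Now $x_{k;t}=x_{j;u}x^{-e}$ is Laurent in
$\xx_{\mu_n(u)}$, and $x_{j;u}=x_{k;t}x^{e}$ is Laurent in $\xx_{\mu_i(t)}$.
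Lemma~\ref{l:divide}, applied to \eqref{eq:x}, gives $-e\geq0$ and $e\geq0$.
Hence $x_{k;t}=x_{j;u}$. So $[\xx_t]\subseteq[\xx_u]$, and both sets have $n$
elements.
\end{proof}

The theorem of Fu, Geng and Liu follows.

\begin{theorem}\label{t:main}
For every cluster algebra $\mathcal{A}$, the graph $\GA$ has the
non-leaving-face property.
\end{theorem}

\begin{proof}
Call a walk $s=t_0,t_1,\dots,t_m$ in $\TT_n$ \emph{minimal} if no shorter walk
from $s$ ends at a vertex $v$ with $[\xx_v]=[\xx_{t_m}]$. We claim that if
$x=x_{l;s}$ lies in $[\xx_{t_m}]$, then a minimal walk never uses the
label~$l$.

Renumber so that $l=n$, and use the construction above. We define
$u_0=s,u_1,\dots,u_m\in S$ with $\Gamma_{u_p}=\Gamma_{t_p}$. Let
$t_{p+1}=\mu_k(t_p)$. If $r_{k;t_p}\neq0$, put $u_{p+1}=u_p$, as
\eqref{eq:collapse} allows. If $r_{k;t_p}=0$, put $u_{p+1}=\mu_j(u_p)$ with
$j\ne n$ given by Lemma~\ref{l:step}. Lemma~\ref{l:end} shows that
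$[\xx_{u_m}]=[\xx_{t_m}]$. Suppose that the label $n$ occurs. The first step
with this label starts at some $t_p\in S$, where $r_{n;t_p}=1$ by
\eqref{eq:S}. Then $u_{p+1}=u_p$, so the sequence $u_0,\dots,u_m$ yields a walk
of length less than $m$. This contradicts minimality and proves the claim.

By \eqref{eq:x}, each edge of $\TT_n$ gives an edge of $\GA$. Conversely, let
$s$ be any vertex of $\TT_n$ and let $Y$ be a neighbor of $[\xx_s]$ in $\GA$.
By the claim, a minimal walk from $s$ to a vertex with cluster $Y$ avoids $n-1$
of the labels, so it is a single edge. Hence every path in $\GA$ lifts, edge by
edge, to a walk in $\TT_n$. The lift of a geodesic is minimal. By the claim, a
cluster variable lying in both ends of the geodesic lies in all of its
vertices.
\end{proof}

\begin{remark}
(1) In type $A_2$, take $b_{12}=1=-b_{21}$ at $s$ and put $y=(1+x_2)/x_1$. The
walk with labels $2,1,2,1$ removes $x=x_2$ and brings it back. Along it, the
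tuples $\bar\xx_t$ are
\[
(x_1,x_2),\quad (x_1,1/x_2),\quad (y/x_2,1/x_2),\quad (y/x_2,y),\quad (x_2,y).
\]
Only the second step changes $\Gamma_t$, and the walk projects to the single
mutation that replaces $x_1$ with $y$.

(2) The claim in the last proof also shows that every face of $\GA$ is
connected. This is a theorem of Cao and Li \cite{CL}, which was not assumed
above.

(3) As in \cite{FGL}, the cluster algebra $\mathcal{A}$ has been defined
without coefficients. Theorem~\ref{t:main} passes to arbitrary coefficients in
the same way as there: by \cite[Proposition 6.1]{CL}, the exchange graph
depends only on the exchange matrix.
\end{remark}

\begin{thebibliography}{GHKK18}

\bibitem[BZ19]{BZ} T.~Br\"ustle and J.~Zhang,
\emph{Non-leaving-face property for marked surfaces},
Front. Math. China \textbf{14} (2019), 521--534.

\bibitem[Cao21]{C} P.~Cao, \emph{$\mathcal{G}$-systems},
Adv. Math. \textbf{377} (2021), 107500.

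\bibitem[CGY21]{CGY} P.~Cao, Y.~Gyoda and T.~Yurikusa,
\emph{Bongartz completion via $c$-vectors}, arXiv:2106.11668.

\bibitem[CL20]{CL} P.~Cao and F.~Li,
\emph{The enough $g$-pairs property and denominator vectors of cluster
algebras}, Math. Ann. \textbf{377} (2020), 1547--1572.

\bibitem[CP16]{CP} C.~Ceballos and V.~Pilaud,
\emph{The diameter of type $D$ associahedra and the non-leaving-face property},
European J. Combin. \textbf{51} (2016), 109--124.

\bibitem[Dai26]{D} O.~Daisey,
\emph{Exchange polytopes of rank three Laurent phenomenon algebras},
arXiv:2612.37171.

\bibitem[FZ02]{FZ} S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras I: Foundations},
J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[FGL22]{FGL} C.~Fu, S.~Geng and P.~Liu,
\emph{Exchange graphs of cluster algebras have the non-leaving-face property},
arXiv preprint, July 2022.

\bibitem[GSV08]{GSV} M.~Gekhtman, M.~Shapiro and A.~Vainshtein,
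\emph{On the properties of the exchange graph of a cluster algebra},
Math. Res. Lett. \textbf{15} (2008), 321--330.

\bibitem[GHKK18]{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich,
\emph{Canonical bases for cluster algebras},
J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem[Mul16]{M} G.~Muller,
\emph{The existence of a maximal green sequence is not invariant under quiver
mutation}, Electron. J. Combin. \textbf{23} (2016), Paper 2.47.

\bibitem[NZ12]{NZ} T.~Nakanishi and A.~Zelevinsky,
\emph{On tropical dualities in cluster algebras},
Contemp. Math. \textbf{565} (2012), 217--226.

\bibitem[Qin24]{Q} F.~Qin,
\emph{Applications of the freezing operators on cluster algebras},
arXiv:2407.03186.

\bibitem[STT88]{STT} D.~D.~Sleator, R.~E.~Tarjan and W.~P.~Thurston,
\emph{Rotation distance, triangulations, and hyperbolic geometry},
J. Amer. Math. Soc. \textbf{1} (1988), 647--681.

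\bibitem[Wil17]{W} N.~Williams,
\emph{$W$-associahedra have the non-leaving-face property},
European J. Combin. \textbf{62} (2017), 272--285.

\end{thebibliography}

\end{document}
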